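\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}

\begin{document}

\title[An obstacle proof of min-max formulas for $\ol{H}$]{An obstacle proof of the min-max formulas for nonconvex effective Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the decomposition theorem of Qian, Tran and Yu for effective Hamiltonians of nonconvex Hamilton-Jacobi equations. It rests on one observation. Suppose that $F$ is coercive and quasiconvex, and that some constant lies between $F$ and $G$ at every point. Then, above the corresponding energy level, the lowest subsolution for $F$ lying over a subsolution for $G$ is a subsolution for both. No shape condition on $G$ is needed, so each min-max formula follows directly, without case analysis, patching or induction. In the appendix, the same observation gives the stationary ergodic version of the theorem.
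\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $H\in C(\R^n)$ be coercive, that is, $H(p)\to+\infty$ as $|p|\to\infty$, and let $V$ be continuous on $\T^n=\R^n/\Z^n$. By the theorem of Lions, Papanicolaou and Varadhan \cite{LPV}, the equation
\[
u^\ep_t+H(Du^\ep)-V\left(\frac{x}{\ep}\right)=0 \quad\text{ in } \R^n\times(0,\infty)
\]
homogenizes to $u_t+\ol H(Du)=0$ as $\ep\to0$. The effective Hamiltonian $\ol H(p)$ is the only constant for which the cell problem
\begin{equation}\label{cell}
H(p+Dv)-V(x)=\ol H(p) \quad\text{ in } \T^n
\end{equation}
has a continuous viscosity solution $v$. Such a solution is Lipschitz.

When $H$ is quasiconvex (has convex sublevel sets), $\ol H$ is given by an inf-max formula. Beyond that class, its shape is hard to describe. For $n=1$ we refer to Armstrong, Tran, Yu \cite{ATY2} and Yilmaz \cite{Yi}. Already there, $\ol H$ can fail to be even when $H$ is even (Luo, Tran, Yu \cite{LTY}). In all dimensions, Armstrong, Tran, Yu \cite{ATY1} treated $H(p)=(|p|^2-1)^2$. Qian, Tran, Yu \cite{QTY} then considered radial Hamiltonians whose valleys get lower and whose peaks get higher as $|p|$ grows. Their main theorem \cite[Theorem 2.6]{QTY} expresses $\ol H$, by alternating maxima and minima, through the effective Hamiltonians of the monotone pieces of $H$, and shows that $\ol H$ is even. See also the book of Tran \cite[Chapter 4]{Tr}. Gao \cite{Gao} extended the formulas to Hamiltonians that are neither even nor separable.

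The proof in \cite{QTY} passes from two monotone pieces to three, using an approximation, and then to any number by induction. Each stage is divided into cases according to which term of the formula is active. When the constant term is active, a patching argument deforms $V$ into $\sigma V$ and uses continuity in $\sigma$. When the term with several pieces is active, the previous formula is used to divide that case again.

\subsection{Main results}
We prove the theorem of \cite{QTY}, with both formulas and the evenness, as Theorem \ref{thm:main}. Up to a reflection, each formula is an instance of the identity
\[
\ol{\max\{F,G\}}=\max\left\{\ol F,\ \ol G,\ a-\min_{\T^n}V\right\},
\]
where $F$ is quasiconvex and the constant $a$ lies between $F$ and $G$ at every point (Theorem \ref{thm:basic}). The inequality ``$\geq$'' is immediate. For ``$\leq$'', we take a subsolution $u$ for $G$ as an obstacle, and push a subsolution for $F$ down onto it as far as possible. Where the resulting function touches $u$, it inherits the inequality for $G$ from $u$. Elsewhere the constraint on $F$ is saturated, so $F>a$, and this forces $G\leq a$. This is Lemma \ref{lem:obstacle}, and it replaces all the cases above. As the shape of $G$ plays no role, no formula depends on an earlier one.

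The tools are classical. The pushing is the bump construction of Perron's method (Ishii \cite{Is}), and the function it produces is a variant of the Lipschitz envelope of McShane \cite{Mc}. The closest earlier idea is that a function which saturates a quasiconvex constraint on its superdifferentials can serve as a subsolution of a nonconvex equation. This idea is related to the work of Barron, Jensen \cite{BJ}. It is applied to reflected maximal subsolutions in \cite[Proposition 2.1]{ATY1}, and to reflected exact or approximate correctors in \cite{QTY,Gao}. What we add is the use of a subsolution for $G$ as an obstacle.

Section \ref{sec:min-max} contains the whole proof. It assumes only the solvability of \eqref{cell} and basic properties of viscosity solutions. The appendix treats random potentials.

\section{Min-max formulas}\label{sec:min-max}

\subsection{Basic case}
Let $O$ be $\T^n$ or an open ball in $\R^n$ (balls are needed only in the appendix), and let $V$ be bounded and continuous on $O$. Given $p\in\R^n$ and $c\in\R$, we call $w\in C(O)$ an \emph{$H$-subsolution} if
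\[
H(p+Dw)\leq c+V(x) \quad\text{ in } O
\]
in the viscosity sense. We recall three standard facts, with the reasons for them.

\begin{itemize}
\item[(P1)] \emph{Put $H^*(q)=-H(-q)$. Then $v$ solves \eqref{cell} if and only if $-v$ solves \eqref{cell} with $H,V,p,\ol H(p)$ replaced by $H^*,-V,-p,-\ol H(p)$.}

\noindent This is immediate from the definition of viscosity solutions. In particular, $\ol H$ is also defined when $-H$ is coercive.
\smallskip

\item[(P2)] \emph{If $H$ or $-H$ is coercive, then $\ol H(p)\leq c$ if and only if there is an $H$-subsolution on $\T^n$.}

\noindent If $\ol H(p)\leq c$, take $v$ from \eqref{cell}. Conversely, if $w$ is an $H$-subsolution, then $\ol H(p)-c\leq V(x)-V(y)$ at a maximum point of $w(x)-v(y)-|x-y|^2/\ep$, and we let $\ep\to0$.
\smallskip

\item[(P3)] \emph{If $F\in C(\R^n)$ is coercive and quasiconvex, then the $F$-subsolutions are exactly the Lipschitz functions with $F(p+Dw)\leq c+V$ a.e. In particular, they have a common Lipschitz constant.}

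\noindent By coercivity, an $F$-subsolution is Lipschitz, and it satisfies the inequality wherever it is differentiable. Conversely, fix $x_0\in O$ and $\eta>0$. Near $x_0$, $Dw$ lies a.e.\ in the closed convex set $\{q: F(p+q)\leq c+V(x_0)+\eta\}$, and hence so do the gradients of the mollifications of $w$. Now use the stability of viscosity subsolutions and let $\eta\to0$. (See \cite[Lemma 2.1]{AS}.)
\end{itemize}

Consider $F,G\in C(\R^n)$ and $a\in\R$ such that
\begin{itemize}
\item[(A1)] $\min\{F,G\}\leq a\leq\max\{F,G\}$ in $\R^n$.
\end{itemize}
From now on, a bar denotes the effective Hamiltonian for the potential $V$.

\begin{thm}\label{thm:basic}
Assume {\rm (A1)}, and let $V\in C(\T^n)$.
\begin{itemize}
\item[(i)] If $F$ is quasiconvex, $F$ and $-G$ are coercive, and $H=\max\{F,G\}$, then
\[
\ol H=\max\left\{\ol F,\ \ol G,\ a-\min_{\T^n}V\right\}.
\]
\item[(ii)] If $F$ is quasiconcave, $-F$ and $G$ are coercive, and $H=\min\{F,G\}$, then
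\[
\ol H=\min\left\{\ol F,\ \ol G,\ a-\max_{\T^n}V\right\}.
\]
\end{itemize}
\end{thm}

The work is done by the following lemma.

\begin{lem}\label{lem:obstacle}
Assume that {\rm (A1)} holds, that $F$ is coercive and quasiconvex, and that $c+V>a$ in $O$. Let $u$ be a bounded $G$-subsolution and $z$ an $F$-subsolution with $u\leq z$. Then there is a $\max\{F,G\}$-subsolution $w$ with $u\leq w\leq z$.
\end{lem}

\begin{proof}
Let $\cS$ be the set of $F$-subsolutions lying between $u$ and $z$. It contains $z$, and it is bounded, equi-Lipschitz and closed under uniform limits. By the Arzel\`a-Ascoli theorem, some $w\in\cS$ minimizes $\int_O w\,dx$. We show that $w$ is a $G$-subsolution.

If it is not, then some $C^1$ function $\psi$ touches $w$ strictly from above at a point $x_0$ where
\[
G(p+D\psi(x_0))>c+V(x_0)>a.
\]
Since $u$ is a $G$-subsolution, $\psi$ cannot also touch $u$ at $x_0$. Hence $\psi(x_0)>u(x_0)$. Moreover, (A1) gives
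\[
F(p+D\psi(x_0))\leq a<c+V(x_0).
\]
We can therefore choose a small closed ball $B$ centered at $x_0$, and then $\delta>0$, so that
\[
F(p+D\psi)<c+V \ \text{ in } B,\qquad \psi-\delta>u \ \text{ in } B,\qquad \psi-\delta>w \ \text{ on } \partial B.
\]
Let $\tilde w=\min\{w,\psi-\delta\}$ in $B$, and $\tilde w=w$ elsewhere. Then $\tilde w$ is Lipschitz, $u\leq\tilde w\leq w$, and at almost every point $D\tilde w$ equals $Dw$ or, inside $B$, possibly $D\psi$. Thus $\tilde w\in\cS$ by (P3). As $\tilde w(x_0)=w(x_0)-\delta$, this contradicts the choice of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic}]
By (P1), part (ii) is part (i) for $F^*,G^*,-a,-V$. To prove (i), fix $p\in\R^n$ and let $M=\max\left\{\ol F(p),\ol G(p),a-\min V\right\}$.

Since $H\geq F,G$, (P2) gives $\ol H(p)\geq\ol F(p),\ol G(p)$. Since $H\geq a$ and \eqref{cell} holds a.e., we also have $\ol H(p)\geq a-\min V$. So $\ol H(p)\geq M$.

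Now let $c>M$. Then $c+V>a$, and (P2) provides a $G$-subsolution $u$ and an $F$-subsolution $z$ on $\T^n$. Add a constant to $z$ so that $u\leq z$. Lemma \ref{lem:obstacle} yields an $H$-subsolution, and so $\ol H(p)\leq c$ by (P2). Hence $\ol H(p)=M$.
\end{proof}

\begin{rem}
With $a=0$ and $G$ quasiconcave, part (i) gives the formula of \cite[Theorem 2.1]{QTY}. Note also that $\ol G\leq\max G-\max V$. So the term $\ol G$ drops out when $\max V-\min V\geq\max G-a$, which gives the formula of \cite[Corollary 2.4]{QTY}.
\end{rem}

\subsection{General cases}
The following is hypothesis (H6) of \cite{QTY}.
\begin{itemize}
\item[(A2)] $\varphi\in C([0,\infty),\R)$ tends to $+\infty$ at infinity, and there are $m\in\N$ and $0=s_0<s_1<\dots<s_{2m}<s_{2m+1}=\infty$ such that $\varphi$ is strictly increasing on $(s_j,s_{j+1})$ for even $j$, strictly decreasing there for odd $j$, and
\[
\varphi(s_0)>\varphi(s_2)>\dots>\varphi(s_{2m}),\qquad
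\varphi(s_1)<\varphi(s_3)<\dots<\varphi(s_{2m-1}).
\]
\end{itemize}
For $0\leq j\leq 2m$, let $\varphi_j\in C([0,\infty),\R)$ be any strictly monotone function that agrees with $\varphi$ on $(s_j,s_{j+1})$ and is unbounded. Put $\Phi_j(p)=\varphi_j(|p|)$, and define
\[
H_i(p)=\begin{cases}\varphi(|p|) &\text{for } |p|\leq s_{2i+1},\\ \Phi_{2i}(p) &\text{for } |p|>s_{2i+1},\end{cases}
\qquad
K_i(p)=\begin{cases}\varphi(|p|) &\text{for } |p|\leq s_{2i+2},\\ \Phi_{2i+1}(p) &\text{for } |p|>s_{2i+2},\end{cases}
\]
for $0\leq i\leq m$ and $0\leq i\leq m-1$, respectively. Then $H_0=\Phi_0$ and $H_m(p)=\varphi(|p|)$. The functions $H_i$ and $-K_i$ are coercive, and $(-1)^j\Phi_j$ is coercive and quasiconvex.

The case $i=m$ of the next statement is \cite[Theorem 2.6]{QTY}.

\begin{thm}[Qian, Tran, Yu]\label{thm:main}
Assume {\rm (A2)}, and let $V\in C(\T^n)$. Then, for $1\leq i\leq m$,
\begin{align}
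\ol H_i&=\max\left\{\ol K_{i-1},\ \ol\Phi_{2i},\ \varphi(s_{2i})-\min_{\T^n}V\right\},\label{main-1}\\
\ol K_{i-1}&=\min\left\{\ol H_{i-1},\ \ol\Phi_{2i-1},\ \varphi(s_{2i-1})-\max_{\T^n}V\right\}.\label{main-2}
\end{align}
Moreover, $\ol H_i$ and $\ol K_{i-1}$ are even.
\end{thm}

\begin{proof}
By (A2), $\varphi(s_{2i})$ is the minimum of $\varphi$ on $[0,s_{2i}]$. Hence
\[
\begin{cases}
\Phi_{2i}\leq\varphi(s_{2i})\leq K_{i-1}=H_i &\text{ for } |p|\leq s_{2i},\\
K_{i-1}\leq\varphi(s_{2i})\leq\Phi_{2i}=H_i &\text{ for } |p|\geq s_{2i},
\end{cases}
\]
and \eqref{main-1} is Theorem \ref{thm:basic}(i) with $F=\Phi_{2i}$, $G=K_{i-1}$, $a=\varphi(s_{2i})$. Likewise, $\varphi(s_{2i-1})$ is the maximum of $\varphi$ on $[0,s_{2i-1}]$. Hence
\[
\begin{cases}
K_{i-1}=H_{i-1}\leq\varphi(s_{2i-1})\leq\Phi_{2i-1} &\text{ for } |p|\leq s_{2i-1},\\
K_{i-1}=\Phi_{2i-1}\leq\varphi(s_{2i-1})\leq H_{i-1} &\text{ for } |p|\geq s_{2i-1},
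\end{cases}
\]
and \eqref{main-2} is Theorem \ref{thm:basic}(ii) with $F=\Phi_{2i-1}$, $G=H_{i-1}$, $a=\varphi(s_{2i-1})$.

Finally, let $F$ be even, coercive and quasiconvex. By (P3), $w$ is an $F$-subsolution for $p$ exactly when $-w$ is one for $-p$, so $\ol F$ is even by (P2). Thus every $\ol\Phi_j$ is even, where we use (P1) for odd $j$. Since $\ol H_0=\ol\Phi_0$, the two formulas show in turn that $\ol K_0,\ol H_1,\ol K_1,\dots,\ol H_m$ are even.
\end{proof}

\section{Appendix: An application to random homogenization}

\subsection{Setting and result}
Let $V(x,\om)$ be a stationary ergodic potential that is bounded and uniformly continuous in $x\in\R^n$, uniformly in $\om$. By ergodicity, $\inf_x V$ and $\sup_x V$ are a.s.\ equal to constants $V_-$ and $V_+$. Suppose that $H$ or $-H$ is coercive. For $p\in\R^n$ and $\lam>0$, let $v^H_\lam$ be the bounded viscosity solution of
\begin{equation}\label{discount}
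\lam v+H(p+Dv)-V(x,\om)=0 \quad\text{ in } \R^n.
\end{equation}
It satisfies $|\lam v^H_\lam|+|Dv^H_\lam|\leq L$, with $L$ independent of $\lam$. Following \cite{ATY2}, $H-V$ is called \emph{regularly homogenizable} if for each $p$ there is a constant $\ol H(p)$ such that, almost surely,
\begin{equation}\label{regular}
\lim_{\lam\to0}\ \max_{|x|\leq R/\lam}\left|\lam v^H_\lam(x)+\ol H(p)\right|=0 \quad\text{ for all } R>0.
\end{equation}
Homogenization can fail for nonconvex $H$; see Ziliotto \cite{Zi}. As in \cite{QTY}, we use two results of Armstrong, Souganidis \cite{AS}.
\begin{itemize}
\item[(R1)] If $\lam v^H_\lam(0)\to-\ol H(p)$ a.s., then \eqref{regular} holds a.s.\ (\cite[Lemma 5.1]{AS}).
\item[(R2)] If $f\in C([0,\infty),\R)$ is strictly increasing and unbounded, then $f(|p|)-V$ is regularly homogenizable. This is a special case of their homogenization theorem for quasiconvex Hamiltonians.
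\end{itemize}
Lemma \ref{lem:obstacle} then gives \cite[Theorem 4.3]{QTY} as well.

\begin{thm}\label{thm:random}
In either part of Theorem \ref{thm:basic}, let $V$ be random as above. If $F-V$ and $G-V$ are regularly homogenizable, then so is $H-V$, and the formula holds with $V_-,V_+$ in place of $\min V,\max V$.

Under {\rm (A2)}, all $H_i-V$ and $K_i-V$ are regularly homogenizable, and the conclusions of Theorem \ref{thm:main} hold with the same replacement.
\end{thm}

\subsection{Proof of Theorem \ref{thm:random}}
The reflection in (P1) also applies to \eqref{discount}, so for the first statement it suffices to treat part (i). Fix $p$, and fix $\om$ such that $\inf_x V=V_-$ and \eqref{regular} holds for $F$ and $G$. Let $M=\max\left\{\ol F(p),\ol G(p),a-V_-\right\}$.
\smallskip

\noindent{\bf Step 1.} By comparison, $v^H_\lam\leq\min\{v^F_\lam,v^G_\lam\}$. Since $H\geq a$, we also have $-\lam v^H_\lam\geq a-V$, and so $-\lam v^H_\lam(0)\geq a-V(x)-\lam L|x|$ for every $x$. Therefore
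\[
\liminf_{\lam\to0}\left(-\lam v^H_\lam(0)\right)\geq M.
\]

\noindent{\bf Step 2.} Let $\eta>0$, $c=M+\eta$, $C=L+|c|$ and $R>C$. By \eqref{regular}, for small $\lam$,
\[
u=v^G_\lam+\frac{\ol G(p)-\eta}{\lam} \quad\text{ and }\quad z=v^F_\lam+\frac{\ol F(p)+\eta}{\lam}
\]
are a $G$-subsolution and an $F$-subsolution in $O=B(0,R/\lam)$, and they satisfy $-2\eta\leq\lam u\leq0\leq\lam z\leq2\eta$ there. Lemma \ref{lem:obstacle} gives an $H$-subsolution $w$ in $O$ with $|\lam w|\leq2\eta$.
\smallskip

\noindent{\bf Step 3.} We compare $w$ with $v^H_\lam$ by the usual barrier, as in \cite[Lemma 4.4]{QTY}. Let $\rho$ be a modulus of continuity of $H$ on $\ol B(p,L+1)$. The functions
\[
w-\frac{c+2\eta}{\lam} \quad\text{ and }\quad v^H_\lam+\frac{C}{R}\left(1+|x|^2\right)^{1/2}+\frac{\rho(C/R)}{\lam}
\]
are a Lipschitz subsolution and a Lipschitz supersolution of \eqref{discount} in $O$. On $\partial O$, the first is at most $-c/\lam$ and the second is at least $|c|/\lam$. So they are ordered at $x=0$, which gives
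\[
-\lam v^H_\lam(0)\leq c+4\eta+\frac{\lam C}{R}+\rho(C/R).
\]
Let $\lam\to0$, then $R\to\infty$, and then $\eta\to0$. With Step 1 and (R1), this proves the first statement.
\smallskip

\noindent{\bf Step 4.} Assume (A2). By (R2) and reflection, every $\Phi_j-V$ is regularly homogenizable. Apply the first statement to $K_0,H_1,K_1,\dots,H_m$ in turn, with $F,G,a$ as in the proof of Theorem \ref{thm:main}. This gives regular homogenizability and both formulas.

For evenness, let $F$ be even, coercive and quasiconvex, with $F-V$ regularly homogenizable, and define $z$ as in Step 2. By (P3), $-z$ is an $F$-subsolution in $O$ for $-p$ and $c=\ol F(p)+\eta$. Step 3, with $F,-p,-z$ in place of $H,p,w$, gives $\ol F(-p)\leq\ol F(p)$. As $p$ is arbitrary, $\ol F$ is even. Hence every $\ol\Phi_j$ is even, and by the formulas so are all $\ol H_i$ and $\ol K_i$. \qed

\end{document}
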